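\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sub}{Sub}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Phillips--Sarnak conjecture for geometrically finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the analogue of the Phillips--Sarnak conjecture for geometrically finite graphs formulated by Arends, Peterson and Weich: a random $(q+1)$-regular graph with $n$ vertices in its compact core and any positive number of cusps has $o(n)$ embedded eigenvalues. We also show that cusp forms disappear on arithmetic quotients of the Bruhat--Tits tree. Among the subgroups of $\Gamma_1(t)<\SL(2,\mathbb F_q[t])$ with the same index and cusp widths as a principal congruence subgroup, almost all have a vanishing density of unramified cusp forms. The main tool is a study of the scattering matrix as funnels are glued together at random.
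\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a noncompact hyperbolic surface of finite area, an eigenvalue of the Laplacian which is embedded in the continuous spectrum belongs to a \textit{cusp form}. Selberg \cite{Sel} showed that congruence surfaces have as many cusp forms as Weyl's law allows. Phillips and Sarnak \cite{PS85} discovered that cusp forms tend to dissolve into resonances when the surface is deformed, and they conjectured that a generic surface has very few. Wolpert \cite{Wol} and Luo \cite{Luo} obtained strong results in this direction under hypotheses on eigenvalue multiplicities. Colin de Verdi\`ere \cite{CdV} treated generic metrics of variable curvature, and Hillairet--Judge \cite{HJ} treated generic hyperbolic triangles. One expects cusp forms to be rare on most noncongruence arithmetic surfaces as well; see \cite{PS91}.

Arends, Peterson and Weich \cite{APW} recently developed the theory of resonances on geometrically finite $(q+1)$-regular graphs of groups. Such a graph has finitely many resonances, so large volume takes the place of high energy. They conjectured that embedded eigenvalues form a vanishing proportion of the resonances of a large random graph with cusps \cite[Section 7.9]{APW}. There is no continuous deformation in this setting, and multiplicities remain an obstacle: with $c$ cusps, an eigenspace of the core of dimension greater than $c$ always contains a cusp form.

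The purpose of this article is to prove their conjecture, together with a version for arithmetic lattices. Fix $q\ge2$. Let $\mathcal M_{n,c}$ be the set of simple graphs on $\{1,\dots,n\}$, not necessarily connected, with degrees at most $q+1$ and $\sum_x(q+1-\deg x)=c$. We attach $q+1-\deg x$ cusps to each vertex $x$, as in the experiments of \cite{APW}. Let $\mathcal G_{n,c}$ be uniformly distributed in $\mathcal M_{n,c}$. We write $Z$ for the dimension of the space of cusp forms, $\Res_{\rm emb}$ for the multiset of $\ell^2$-eigenvalues of the adjacency operator in $[-2\sqrt q,2\sqrt q]$, and $\Res$ for the multiset of resonances. Precise definitions are given in Section \ref{sec_def}.

\begin{theorem}\label{thm_graphs}
As $n\to\infty$, uniformly over all $c\ge1$ with $\mathcal M_{n,c}\neq\emptyset$,
\[
\E\, Z(\mathcal G_{n,c})=o(n)
\qquad\text{and}\qquad
\E\Big(\frac{|\Res_{\rm emb}(\mathcal G_{n,c})|}{|\Res(\mathcal G_{n,c})|}\Big)\to0 .
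\]
\end{theorem}

\noindent In particular a single cusp dissolves almost the whole spectrum.

Now let $q$ be a prime power. The group $\Gamma_1(t)$ of matrices in $\SL(2,\mathbb F_q[t])$ which are upper triangular unipotent modulo $t$ is a lattice in $\SL(2,\mathbb F_q((t^{-1})))$. Its two cusps have stabilizers
\[
U^+=\begin{bmatrix}1&\mathbb F_q[t]\\0&1\end{bmatrix},\qquad
U^-=\begin{bmatrix}1&0\\t\,\mathbb F_q[t]&1\end{bmatrix}.
\]
Let $\fn$ be a polynomial of degree $D\ge2$ which is divisible by $t$, and let $\Gamma(\fn)$ be the principal congruence subgroup of level $\fn$. For $m$ divisible by $q^D$, let $\Sub(m,\fn)$ be the finite set of subgroups $\Lambda<\Gamma_1(t)$ of index $m$ all of whose cusps have width $\fn$. By this we mean that $\gamma\Lambda\gamma^{-1}\cap U^\pm=\Gamma(\fn)\cap U^\pm$ for all $\gamma\in\Gamma_1(t)$. The quotient of the Bruhat--Tits tree by such a group has volume of order $m$ and has $(q+1)q^{-D}m$ cusps.

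\begin{theorem}\label{thm_arith}
For every $\varepsilon>0$ there is $m_0=m_0(q,\varepsilon)$ with the following property. If $m\ge m_0$ and $q^{-D}m\ge(\log m)^7$, then for a proportion at least $1-\varepsilon$ of the groups $\Lambda\in\Sub(m,\fn)$ the space of unramified cusp forms has dimension at most $\varepsilon m$.
\end{theorem}

\noindent The theorem applies to $m=[\Gamma_1(t):\Gamma(\fn)]\asymp q^{3D}$, in which case $\Gamma(\fn)$ itself lies in $\Sub(m,\fn)$. For congruence subgroups the number of cusp forms is of the order of the volume; see Nagoshi \cite{Nag}. Thus arithmeticity, the volume and the cusp widths together do not account for this abundance.

Both results rest on a theorem about gluing the half-edges of an arbitrary forest. Suppose that every vertex of a finite forest is given enough half-edges to raise its degree to $q+1$, and write $v(a)$ for the vertex of a half-edge $a$. Partition the half-edges as $\cC\sqcup\cP_1\sqcup\cP_2$ with $|\cP_1|=|\cP_2|=m$, and put $\cP=\cP_1\sqcup\cP_2$. We define the \textit{coupling}
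\begin{equation}\label{eqn_coupling}
\Phi:=\sum_{a\in\cC}\sum_{b\in\cP}q^{-\dist(v(a),v(b))-1},
\end{equation}
where pairs in different components contribute zero. Join $\cP_1$ to $\cP_2$ by a uniformly random bijection and attach cusps at $\cC$. Let $z(x)=\sum_u|u(x)|^2$, where $u$ runs over an orthonormal basis of cusp forms of the resulting graph.

\begin{theorem}\label{thm_forest}
For every $\varepsilon>0$ there is $m_0=m_0(q,\varepsilon)$ such that, if $m\ge m_0$ and $\Phi\ge(\log m)^7$, then
\[
\E\sum_{b\in\cP}z(v(b))\le\varepsilon m .
\]
\end{theorem}

The idea of the proof is to interpolate through graphs with funnels. Cusp forms do not change if cusps are replaced by funnels. With a funnel at every half-edge, the forest becomes a union of regular trees, and its scattering matrix has zero diagonal. We then replace two funnels at a time by an edge. At a fixed real energy, conservation of flux shows that the diagonal stays small and that the flux is gradually transferred to $\cC$. In the end the continuous spectrum carries nearly all of the spectral measure, which leaves no room for cusp forms. No information about multiplicities is needed.

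Theorems \ref{thm_arith} and \ref{thm_forest}, and the range $c>n^{1/3}$ of Theorem \ref{thm_graphs}, use no results from random matrix theory. For $c\le n^{1/3}$ we use the work of He--Huang--Wang \cite{HHW} on the bulk of the spectrum of random regular graphs, which builds on Backhausz--Szegedy \cite{BS}; bulk universality was also proved in \cite{OAI}. We stress that our results concern densities as the volume grows. We do not prove that there are no cusp forms at all, nor do we treat a fixed lattice at high energy.

Several of our tools have precedents. Attaching trees to the boundary of a graph is a basic device in the local laws of Bauerschmidt--Huang--Yau \cite{BHY} and Huang--Yau \cite{HY}. Resolvents were controlled through martingales by von Soosten--Warzel \cite{vSW}. For scattering matrices of graphs with leads, see Kottos--Smilansky \cite{KS}. In Section \ref{sec_few}, the microscopic limit with Gaussian marks follows \cite{HHW}, the use of a random energy follows Aizenman--Warzel \cite{AW}, and the last step is a form of spectral averaging in the spirit of Simon--Wolff \cite{SW}.

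The article is organized as follows. Section \ref{sec_def} contains the definitions. In Section \ref{sec_scattering} we introduce the scattering matrix and describe its behavior under gluing. In Section \ref{sec_gluing} we prove Theorem \ref{thm_forest}, and in Section \ref{sec_few} we treat graphs with few cusps. Finally, in Section \ref{sec_examples} we deduce Theorems \ref{thm_graphs} and \ref{thm_arith}.

\section{Cusped graphs: definitions}\label{sec_def}

\subsection{Cusp forms}
A \textit{graph with half-edges} is a finite multigraph with vertex set $V$ and adjacency matrix $A$, together with a finite set $O$ of half-edges and a map $v\colon O\to V$ such that $\deg x+|v^{-1}(x)|=q+1$ for all $x\in V$. A loop counts twice, both in the degree and in $A$.

Attaching a \textit{cusp} at $a\in O$ means adding a ray with vertices $k=1,2,\dots$ of mass $q^{-k}$. On this ray the adjacency operator sends $f$ to $qf(k-1)+f(k+1)$, where $f(0)=f(v(a))$. Attaching a \textit{funnel} means joining $v(a)$ to the root of an infinite rooted tree in which every vertex has $q$ children. These are the cusps and funnels of \cite{APW}, attached along edges with trivial group.

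The space of \textit{cusp forms} is the span of the eigenvectors of $A$ which vanish on $v(O)$. We write $Z$ for its dimension and $z(x)$ for the diagonal entries of the orthogonal projection onto it, so that $Z=\sum_xz(x)$. The extension by zero of such an eigenvector is an eigenfunction, whether we attach cusps or funnels.

\begin{lemma}\label{lem_embedded}
If a cusp is attached at every half-edge, then $|\Res_{\rm emb}|\le Z$.
\end{lemma}

\begin{proof}
Let $f$ be an $\ell^2$-eigenfunction with eigenvalue $\lambda\in[-2\sqrt q,2\sqrt q]$. On a cusp, $y_k=q^{-k/2}f(k)$ is a square summable solution of $y_{k-1}+y_{k+1}=\lambda q^{-1/2}y_k$. The characteristic roots have modulus one, so $y_k=0$ for all $k\ge0$. Thus $f$ is a cusp form.
\end{proof}

\subsection{The number of resonances}
Let $c_x=|v^{-1}(x)|$. By \cite[Section 7.1]{APW}, the resonances of the cusped graph are the zeros in $\mathbb C^\times$ of the determinant of the resonance matrix, that is, of
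\[
\det\big(\mu^2-\mu q^{-1/2}A+\operatorname{diag}(1-c_x)\big).
\]
We count them with their multiplicities as zeros.

\begin{lemma}\label{lem_count}
Every graph in $\mathcal M_{n,c}$ has at least $\kappa_qn$ resonances, where $\kappa_q>0$ depends only on $q$.
\end{lemma}

\begin{proof}
The roots are bounded in terms of $q$, so it suffices to bound one of their power sums $p_2,p_4$ from below in modulus. Put $b_x=1-c_x$ and $d_x=\deg x=q+b_x$, and let $\beta\in[-q,1]$ be the mean of the $b_x$. Expanding the logarithm of the determinant and using $\tr A^4\ge\sum_x(2d_x^2-d_x)$ gives
\begin{align*}
p_2&=\sum_x\Big(\frac{d_x}q-2b_x\Big)=n\big(1-(2-q^{-1})\beta\big),\\
p_4&\ge\sum_x\Big(2\Big(\frac{d_x}q-b_x\Big)^2-\frac{d_x}{q^2}\Big)
\ge n\Big(2\big(1-(1-q^{-1})\beta\big)^2-\frac{q+\beta}{q^2}\Big).
\end{align*}
The first expression vanishes only at $\beta=q/(2q-1)$, where the second equals $2n(q-1)^2/(2q-1)^2$. The claim follows by continuity in $\beta$.
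\end{proof}

\section{Scattering matrix on graphs with funnels}\label{sec_scattering}

In this section and the next we fix a transcendental number $\lambda=2\sqrt q\cos\theta$ with $0<\theta<\pi$, and we put $\zeta=q^{-1/2}e^{-i\theta}$, so that $\lambda=q\zeta+\zeta^{-1}$. The letter $C$ and implied constants depend only on $q$ and $\lambda$.

\subsection{The resolvent and the scattering matrix}
Given a graph with half-edges, define $E\colon\mathbb C^O\to\mathbb C^V$ by $E\delta_a=\delta_{v(a)}$, and set
\[
G:=(\lambda-A-\zeta EE^T)^{-1}.
\]
The inverse exists. Indeed, taking imaginary parts shows that a vector $u$ in the kernel has $E^Tu=0$. Then $Au=\lambda u$, so $u=0$ because $\lambda$ is transcendental.

Attach a funnel at every half-edge. By the Schur complement formula, $G$ is the restriction to $V$ of the resolvent of this infinite graph at $\lambda+i0$. On the regular tree the corresponding kernel is $g\,\zeta^{\dist(x,y)}$ with $g=\zeta/(1-\zeta^2)$. We write
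\[
\rho_x(\lambda)=-\tfrac1\pi\Im G_{xx},\qquad\rho(\lambda)=-\tfrac1\pi\Im g .
\]
Thus $\rho$ is the Kesten--McKay density, and $\rho_x$ is the density of the absolutely continuous part of the spectral measure at $x$. That measure has total mass one, and the cusp forms contribute atoms of total mass $z(x)$. Since $\int\rho=1$, we obtain
\begin{equation}\label{eqn_criterion}
z(x)\le\int_{-2\sqrt q}^{2\sqrt q}\big(\rho(\lambda)-\rho_x(\lambda)\big)_+\,d\lambda .
\end{equation}

We define the \textit{scattering matrix} as the complex symmetric matrix
\[
S:=(1-\zeta^2)E^TGE-\zeta
\]
indexed by $O$. It is an affine function of the usual unitary scattering matrix, normalized so that a tree does not reflect.

\begin{lemma}\label{lem_S}
\begin{enumerate}
\item If the graph is a forest, then $S_{aa}=0$, and $|S_{ab}|^2=q^{-\dist(v(a),v(b))-1}$ for $a\ne b$.
\item There is $w\in\mathbb C$, depending only on $q$ and $\lambda$, such that for every graph with half-edges
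\begin{equation}\label{eqn_flux}
\|S\|\le C,\qquad S^*S=I+wS+\bar wS^*.
\end{equation}
In particular $\sum_b|S_{ab}|^2=1+2\Re(wS_{aa})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the formula for the kernel on the tree. For (2), we have
\begin{equation}\label{eqn_ward}
\Im G:=\frac{G-G^*}{2i}=(\Im\zeta)\,G^*EE^TG\le0 .
\end{equation}
Hence $K=E^TGE$ satisfies $\Im K=(\Im\zeta)K^*K$. This gives $\|K\|\le|\Im\zeta|^{-1}$. Substituting $K=(S+\zeta)/(1-\zeta^2)$ gives $S^*S=\alpha I+wS+\bar wS^*$ with $\alpha$ and $w$ independent of the graph. For a single vertex with $q+1$ half-edges, a diagonal entry of this identity shows that $\alpha=q|\zeta|^2=1$.
\end{proof}

\subsection{Gluing funnels}
Let $B\subset O$, and let $\Pi$ be the permutation matrix of a perfect matching of $B$. Joining the matched half-edges produces a graph with half-edges $O'=O\setminus B$, whose data we denote by primes. Subscripts denote submatrices.

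\begin{lemma}\label{lem_glue}
The matrix $\Pi-S_{BB}$ is invertible, and
\begin{align}
S'&=S_{O'O'}+S_{O'B}(\Pi-S_{BB})^{-1}S_{BO'},\label{eqn_glue1}\\
E_B^TG'E_B&=\big[(\Pi+\zeta)(\Pi-S_{BB})^{-1}-I\big](\Pi-\zeta)^{-1},\label{eqn_glue2}
\end{align}
where $E_B$ is the restriction of $E$ to $\mathbb C^B$.
\end{lemma}

\begin{proof}
We have $G'^{-1}=G^{-1}-E_B(\Pi-\zeta)E_B^T$. Since $\Pi^2=I$,
\[
(\Pi-\zeta)^{-1}-E_B^TGE_B=\frac{\Pi-S_{BB}}{1-\zeta^2}.
\]
This matrix is invertible because $G$ and $G'$ both exist. Both formulas now follow from the Woodbury identity.
\end{proof}

The next lemma allows us to stop the analysis long before all the funnels are glued. It makes no assumption on $\Pi$ and none on the norm of $(\Pi-S_{BB})^{-1}$.

\begin{lemma}\label{lem_last}
If $\|S_{BB}\|_{\HS}^2\le\eta^3|B|$ with $0<\eta\le\frac12$, then
\[
\frac1{|B|}\sum_{b\in B}\big(\rho-\rho'_{v(b)}\big)_+\le C\eta .
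\]
\end{lemma}

\begin{proof}
By the singular value decomposition, $S_{BB}$ is the sum of a matrix of norm at most $\eta$ and a matrix of rank at most $\eta|B|$. Hence $(\Pi-S_{BB})^{-1}-\Pi$ is the sum of a matrix of norm at most $2\eta$ and one of rank at most $\eta|B|$. When $S_{BB}=0$, the right side of \eqref{eqn_glue2} equals $g(I+\zeta\Pi)$. Therefore
\[
-\Im(E_B^TG'E_B)=-\Im\big(g(I+\zeta\Pi)\big)+K_1+K_2
\]
with $K_1,K_2$ Hermitian, $\|K_1\|\le C\eta$ and $\operatorname{rank}K_2\le2\eta|B|$. The left side is nonnegative by \eqref{eqn_ward}, so $K_2\ge-C$. It follows that $K_2\ge-CQ$, where $Q$ is the orthogonal projection onto the range of $K_2$. Since $\Pi$ has zero diagonal, $\rho'_{v(b)}\ge\rho-C\eta-CQ_{bb}$. Now average over $b$.
\end{proof}

\section{Random gluing of funnels}\label{sec_gluing}

\subsection{One step}
Consider a graph with half-edges $O=\cC\sqcup\cP_1\sqcup\cP_2$, where $|\cP_1|=|\cP_2|=k$, and put $\cP=\cP_1\sqcup\cP_2$. We keep track of the quantities
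\[
\tau_\nu=\sum_{a\in\cP_\nu}S_{aa},\qquad
\cD=\sum_{a\in\cP}|S_{aa}|^2,\qquad
F=\sum_{a\in\cC,\,b\in\cP}|S_{ab}|^2 ,
\]
and we write $\tau=(\tau_1,\tau_2)\in\mathbb C^2$. The number $F$ is the total flux from $\cP$ into $\cC$. Summing \eqref{eqn_flux} over the diagonal entries in $\cP$, and then over those in $\cC$, gives
\begin{align}
F&=2k+2\Re\big(w(\tau_1+\tau_2)\big)-\|S_{\cP\cP}\|_{\HS}^2,\label{eqn_FP}\\
F&=|\cC|+2\Re(w\tr S_{\cC\cC})-\|S_{\cC\cC}\|_{\HS}^2.\label{eqn_FC}
\end{align}
Choose $i\in\cP_1$ and $j\in\cP_2$ independently and uniformly, and join them. In this subsection $\E$ refers to this choice, and primes refer to the new graph. We assume that, for some $L\ge1$,
\begin{equation}\label{eqn_hyp}
\cD\le L,\qquad|\tau|\le L,\qquad L^2\le k .
\end{equation}

\begin{proposition}\label{prop_step}
Assume \eqref{eqn_hyp} and let $0<\varepsilon\le1$. Then
\begin{gather}
\E\,\cD'\le\cD+\frac{C\sqrt L}k,\qquad
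\E|\tau'|^2\le|\tau|^2+\frac{CL^{3/2}}k,\label{eqn_step1}\\
-\frac{(1+\varepsilon)F^2}{2k^2}-\frac{CL}{\varepsilon k}\le\E F'-F\le\frac{CL}k,\qquad
\E(F'-F)^2\le C\Big(\frac{F^2}{k^2}+\frac Lk\Big).\label{eqn_step2}
\end{gather}
\end{proposition}

It is essential that no term of the form $C\cD/k$ or $C|\tau|^2/k$ appears in \eqref{eqn_step1}, since such a term would lead to polynomial growth. We begin with some preparations. For any matrix $W$ indexed by $O$ and independent of $(i,j)$,
\begin{equation}\label{eqn_entry}
|\E W_{ij}|\le\frac{\|W\|}k,\qquad\E|W_{ij}|^2\le\frac{\|W\|^2}k .
\end{equation}
Put $s_i=S_{ii}$, $s_j=S_{jj}$ and $e=|S_{ij}|+|s_is_j|$. By \eqref{eqn_hyp} and \eqref{eqn_entry},
\begin{equation}\label{eqn_small}
\E\big(|s_i|^2+|s_j|^2\big)=\frac{\cD}k\le\frac Lk,\qquad
\E e^2\le\frac Ck+\frac{2L^2}{k^2}\le\frac Ck .
\end{equation}
Let $\Delta=S'-S_{O'O'}$. Inverting the $2\times2$ matrix in \eqref{eqn_glue1}, we find
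\begin{equation}\label{eqn_Delta}
\Delta_{ab}=\kappa\,(s_jS_{ai}S_{bi}+s_iS_{aj}S_{bj})+\kappa_1(S_{ai}S_{bj}+S_{aj}S_{bi}),
\end{equation}
where $\kappa=((1-S_{ij})^2-s_is_j)^{-1}$ and $\kappa_1=(1-S_{ij})\kappa$. We call the step \textit{good} if $e\le\frac1{10}$. In that case $\kappa$ and $\kappa_1$ are $1+O(e)$. For every step, good or not, $\Delta$ has rank at most two and norm at most $\|S\|+\|S'\|\le C$, so its trace norm is at most $C$. Steps which are not good therefore contribute errors of size $O(e^2)$.

\begin{lemma}\label{lem_linear}
Assume \eqref{eqn_hyp}. Let $M$ be a symmetric matrix indexed by $O$, independent of $(i,j)$, with $\|M\|\le C$. Suppose that $M$ is diagonal or supported on $\cC\times\cC$. Put $W=SMS$ and $Y=\tr(M_{O'O'}\Delta)$. Then
\[
\E Y=\frac{\tau_2\tr W_{\cP_1\cP_1}+\tau_1\tr W_{\cP_2\cP_2}}{k^2}+O\Big(\frac{\sqrt L}k\Big),\qquad
\E|Y|^2\le\frac{CL}k .
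\]
\end{lemma}

\begin{proof}
For a good step, extend $\Delta$ to $O$ by the formula \eqref{eqn_Delta}. The two new diagonal entries are $O(e|s_i|)$ and $O(e|s_j|)$. The trace of $M$ against the extension is $\kappa(s_jW_{ii}+s_iW_{jj})+2\kappa_1W_{ij}$. Hence, for every step,
\[
Y=s_jW_{ii}+s_iW_{jj}+2W_{ij}+O\big(e^2+e(|s_i|+|s_j|+|W_{ij}|)\big).
\]
Both claims follow from the independence of $i$ and $j$, the bounds \eqref{eqn_entry} and \eqref{eqn_small}, and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_step}]
We first consider $\tau$. Let $\sigma$ be the symmetric $2\times2$ matrix with entries
\[
\sigma_{\mu\nu}=\frac1k\sum_{a\in\cP_\mu,\,b\in\cP_\nu}S_{ab}^2 .
\]
By \eqref{eqn_flux} its absolute row sums, and hence its norm, are at most $1+CL/k$. Apply Lemma \ref{lem_linear} with $M$ the projection onto $\cP_\nu$. Taking into account that $s_i$ and $s_j$ are removed from the sums, we obtain
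\[
\E\tau'=\Big(1-\frac1k\Big)\tau+\frac1k\,\sigma\begin{bmatrix}\tau_2\\\tau_1\end{bmatrix}+O\Big(\frac{\sqrt L}k\Big),
\qquad\E|\tau'-\tau|^2\le\frac{CL}k .
\]
Since $L^2\le k$, this gives $|\E\tau'|\le|\tau|+C\sqrt L/k$. The second bound in \eqref{eqn_step1} follows.

Next we consider $\cD$. With $\cP'=\cP\setminus\{i,j\}$,
\[
\cD'=\cD-|s_i|^2-|s_j|^2+2\Re\sum_{a\in\cP'}\overline{S_{aa}}\,\Delta_{aa}+\sum_{a\in\cP'}|\Delta_{aa}|^2 .
\]
For the linear term, apply Lemma \ref{lem_linear} to the diagonal matrix with entries $\overline{S_{aa}}$ on $\cP$. Here $|\tr W_{\cP_\nu\cP_\nu}|\le C\sum_{a\in\cP}|S_{aa}|\le C\sqrt{kL}$. As $|\tau|\le\sqrt k$, the linear term has expectation $O(\sqrt L/k)$.

For the quadratic term, define vectors in $\ell^2(\cP)$ by
\[
x_a=s_jS_{ai}^2+s_iS_{aj}^2,\qquad y_a=2S_{ai}S_{aj}.
\]
By independence, $\E\|y\|^2\le C/k$. By \eqref{eqn_flux} we have $\sum_a|S_{ai}|^4\le(\sum_a|S_{ai}|^2)^2\le1+C|s_i|$, and likewise for $j$. Therefore
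\[
\|x\|^2\le|s_i|^2+|s_j|^2+Ce(|s_i|+|s_j|)+C\|y\|^2 .
\]
For every step,
\[
\sum_{a\in\cP'}|\Delta_{aa}|^2\le(1+Ce)(\|x\|+\|y\|)^2+Ce^2 .
\]
By \eqref{eqn_small}, Cauchy--Schwarz and the boundedness of $s_i,s_j$, the expectation of this is at most $\cD/k+C\sqrt L/k$. The term $\cD/k$ cancels against $\E(|s_i|^2+|s_j|^2)$. This proves the first bound in \eqref{eqn_step1}.

Finally we consider $F$. By \eqref{eqn_FC},
\[
F'-F=2\Re\tr\big((wI-\overline{S_{\cC\cC}})\Delta_{\cC\cC}\big)-\|\Delta_{\cC\cC}\|_{\HS}^2 .
\]
By Lemma \ref{lem_linear}, the first term has expectation $O(L/k)$ and second moment $O(L/k)$. Let $u_i,u_j\in\mathbb C^{\cC}$ be the restrictions of the $i$th and $j$th columns of $S$. For every step,
\[
\|\Delta_{\cC\cC}\|_{\HS}\le\|u_iu_j^T+u_ju_i^T\|_{\HS}+C(e+|s_i|+|s_j|),
\]
and
\[
\|u_iu_j^T+u_ju_i^T\|_{\HS}^2=2\|u_i\|^2\|u_j\|^2+2|\langle u_i,u_j\rangle|^2 .
\]
We have $\E|\langle u_i,u_j\rangle|^2\le C/k$ by \eqref{eqn_entry}. Moreover $\E\|u_i\|^2+\E\|u_j\|^2=F/k$, so $\E(\|u_i\|^2\|u_j\|^2)\le F^2/(4k^2)$. Thus
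\[
\E\|\Delta_{\cC\cC}\|_{\HS}^2\le\frac{(1+\varepsilon)F^2}{2k^2}+\frac{CL}{\varepsilon k}.
\]
Together with $\|\Delta_{\cC\cC}\|_{\HS}\le C$, this proves \eqref{eqn_step2}.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem \ref{thm_forest}]
Take any sequence of forests with $m\to\infty$ and $\Phi\ge(\log m)^7$. By \eqref{eqn_criterion} and dominated convergence, it suffices to prove that, for each transcendental $\lambda\in(-2\sqrt q,2\sqrt q)$, the glued graph satisfies
\begin{equation}\label{eqn_goal}
\E\,\frac1{2m}\sum_{b\in\cP}\big(\rho-\rho_{v(b)}\big)_+\to0 .
\end{equation}
Fix $0<\varepsilon<\frac1{32}$, and put $L=(\log m)^3$ and $k_*=\lceil\varepsilon\Phi\rceil$. Generate the bijection by repeating the step above, and index all quantities by the number $k=m,m-1,\dots$ of pairs still to be joined. By Lemma \ref{lem_S}, we start from $\cD_m=0$, $\tau=0$ and $F_m=\Phi\le2m$. For large $m$ we have $L^2\le k_*\le m$.

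Stop the process as soon as $k=k_*$, or $\cD>L$, or $|\tau|>L$, or $F>\Phi/\varepsilon$. Proposition \ref{prop_step} applies to every step before the stopping time. Since $\sum_k1/k\le1+\log m$, the stopped values satisfy
\[
\E\,\cD\le C\sqrt L\log m,\qquad\E|\tau|^2\le CL^{3/2}\log m,\qquad\E F\le\Phi+CL\log m .
\]
By Markov's inequality, with probability at least $1-\varepsilon-o(1)$ we reach $k_*$ without exceeding any of the three thresholds. By \eqref{eqn_step2}, the martingale part of the stopped process $F_k$ has variance at most
\[
C\Big(\frac{\Phi^2}{\varepsilon^2k_*}+L\log m\Big)=o(\Phi^2).
\]
Doob's inequality and $L\log m=o(\Phi)$ now give a deterministic $r=o(\Phi)$ with the following property. With probability at least $1-\varepsilon-o(1)$, no threshold is exceeded and
\[
F_{k-1}\ge F_k-\frac{(1+\varepsilon)F_k^2}{2k^2}+\xi_k\qquad(k_*<k\le m),
\]
where all the sums $\sum_{k<l\le m}\xi_l$ have modulus at most $r$.

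On this event put $y_k=F_k+r-\sum_{k<l\le m}\xi_l$. Then $F_k\le y_k\le F_k+2r\le Ck$, and
\[
y_{k-1}\ge y_k-\frac{(1+\varepsilon)y_k^2}{2k^2}.
\]
So $y_k$ stays positive and $1/y_{k-1}\le1/y_k+(1+\varepsilon+o(1))/(2k^2)$. Summing over $k$, we get
\[
\frac1{y_{k_*}}\le\frac1\Phi+\frac{1+\varepsilon+o(1)}{2k_*}=\frac{1+3\varepsilon+o(1)}{2k_*}.
\]
Hence $F_{k_*}\ge(2-6\varepsilon-o(1))k_*$. Let $B$ be the set of the $2k_*$ half-edges of $\cP$ which are not yet joined. By \eqref{eqn_FP} and $|\tau|\le L=o(k_*)$, we have $\|S_{BB}\|_{\HS}^2\le4\varepsilon|B|$ for large $m$.

We join all of $B$ at once and apply Lemma \ref{lem_last} with $\eta=(4\varepsilon)^{1/3}$. Off the above event we use $(\rho-\rho_x)_+\le\rho$. For the final graph this gives
\[
\E\,\frac1{|B|}\sum_{b\in B}\big(\rho-\rho_{v(b)}\big)_+\le C\varepsilon^{1/3}+o(1).
\]
Conditionally on the final bijection, the order in which its pairs were joined is uniform. So the left side equals the left side of \eqref{eqn_goal}. Letting $\varepsilon\to0$ completes the proof.
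\end{proof}

\section{Graphs with few cusps}\label{sec_few}

Let $A$ be the adjacency matrix of a uniformly random simple $(q+1)$-regular graph on $N$ vertices, with eigenvalues $\lambda_\alpha$ and real orthonormal eigenvectors $u_\alpha$. We use the following results.

\begin{theorem}[He--Huang--Wang {\cite[Main theorem, Theorem 1.2, Corollary 1.3]{HHW}}]\label{thm_HHW}
Let $K\subset(-2\sqrt q,2\sqrt q)$ be a compact interval. Let $(a,b)$ be a uniformly random oriented edge and $g_\alpha=\sqrt N(u_\alpha(a),u_\alpha(b))$. Given the graph, let $\gamma_\alpha\in\mathbb R^2$ be independent centered Gaussian vectors whose two coordinates have variance $1$ and covariance $\lambda_\alpha/(q+1)$.
\begin{enumerate}
\item For $\lambda_0\in K$, the point process $\sum_\alpha\delta_{N(\lambda_\alpha-\lambda_0)}$ converges in law, in the vague topology, to the $\mathrm{Sine}_1$ process of intensity $\rho(\lambda_0)$.
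\item There is $\chi>0$ such that with probability $1-o(1)$ the following holds for all $\alpha,\beta$ with $\lambda_\alpha,\lambda_\beta\in K$. Conditionally on the graph, the moments of degree four of $(g_\alpha,g_\beta)$ and of $(\gamma_\alpha,\gamma_\beta)$ differ by $O(N^{-\chi})$.
\item Fix $p$ and $\delta_N\downarrow0$. Consider distinct indices $\alpha_1,\dots,\alpha_p$ whose eigenvalues lie in $K$ and within $\delta_N$ of each other. The supremum over such indices of the Wasserstein distance between the conditional laws of $(g_{\alpha_l})_l$ and $(\gamma_{\alpha_l})_l$ tends to zero in probability.
\end{enumerate}
\end{theorem}

A graph with one cusp cannot be completed to a regular graph on the same vertex set. We therefore need to understand eigenvectors at the site of a perturbation, rather than at a typical vertex.

Fix $r\ge1$ and choose $r$ independent uniform oriented edges $(a_l,b_l)$. Let $U$ be the $N\times2r$ matrix with columns $\delta_{a_1},\delta_{b_1},\dots,\delta_{a_r},\delta_{b_r}$, and let $P$ be the $2r\times2r$ permutation matrix which exchanges the two ends of each edge. Deleting these edges gives $A'=A-UPU^T$.

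\begin{proposition}\label{prop_few}
Let $0\ne\ell\in\mathbb R^{2r}$ and $h=U\ell$. The eigenvectors of $A'$ which are orthogonal to $h$ span a space of dimension $o(N)$ in probability.
\end{proposition}

\begin{proof}
That dimension is $N-T$, where $T$ is the number of poles of $\lambda\mapsto h^T(A'-\lambda)^{-1}h$. So we must show that $\E T/N\to1$, and we may pass to subsequences. Fix a compact interval $I\subset(-2\sqrt q,2\sqrt q)$, and let $\lambda_0$ be uniform in $I$ and independent of everything else. Put $x_\alpha=N(\lambda_\alpha-\lambda_0)$ and $g_\alpha=\sqrt NU^Tu_\alpha\in\mathbb R^{2r}$. For $\Im z>0$ define
\[
s_N(z)=\sum_\alpha\frac1{x_\alpha-z},\qquad
M_N(z)=\sum_\alpha\frac{g_\alpha g_\alpha^T}{x_\alpha-z}.
\]
These are Herglotz functions, and the Woodbury identity gives
\begin{equation}\label{eqn_krein}
U^T(A'-\lambda_0-z/N)^{-1}U=P\big(P-M_N(z)\big)^{-1}P-P .
\end{equation}

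\smallskip\noindent\textit{Step 1: the limit of $M_N$.}
Let $\Sigma(\lambda)=\mathrm{Id}+\lambda P/(q+1)$. On the $2\times2$ diagonal blocks, $\Sigma(\lambda_\alpha)$ is the exact mean of $g_\alpha g_\alpha^T$ over the edges. We have
\begin{equation}\label{eqn_MN}
M_N(z)=s_N(z)\,\Sigma(\lambda_0+z/N)+\frac P{q+1}+\sum_\alpha\frac{g_\alpha g_\alpha^T-\Sigma(\lambda_\alpha)}{x_\alpha-z}.
\end{equation}
We claim that, for fixed $z$, the part of the last sum with $|x_\alpha|>R$ tends to zero in probability as $N\to\infty$ and then $R\to\infty$. Choose a continuous $\psi\colon\mathbb R\to[0,1]$, equal to $1$ near $I$ and supported in a compact interval $K\subset(-2\sqrt q,2\sqrt q)$. We split each term using $1=\psi+(1-\psi)$.

The terms with weight $1-\psi(\lambda_\alpha)$ sum to $U^Tf(A)U$ minus the mean of its diagonal blocks, where $f(\lambda)=(1-\psi(\lambda))/(\lambda-\lambda_0-z/N)$. This tends to zero in probability. Indeed, $f$ can be approximated uniformly by polynomials, and with high probability the $r$ edges have disjoint tree neighborhoods of any fixed radius.

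For the other terms put $f_\alpha=\psi(\lambda_\alpha)1_{|x_\alpha|>R}/(x_\alpha-z)$, with $R\ge2|z|+1$, and take second moments over the edges. An entry belonging to two different edges has second moment $\sum|f_\alpha|^2$, by orthonormality. By Theorem \ref{thm_HHW}(2), with high probability an entry of a diagonal block has second moment
\[
O\Big(\sum|f_\alpha|^2+N^{-\chi}\Big(\sum|f_\alpha|\Big)^2\Big).
\]
Averaged over $\lambda_0$, the sums $\sum|f_\alpha|^2$ and $\sum|f_\alpha|$ are $O(1/R)$ and $O(\log N)$ respectively. This proves the claim.

The variable $s_N(i)$ is the Stieltjes transform of a probability measure at $\lambda_0+i/N$. It is tight by the weak $L^1$ bound for such transforms. Hence $s_N$ is tight for locally uniform convergence. Along a subsequence, $(\lambda_0,s_N,\sum\delta_{x_\alpha})$ converges in law to a limit $(\lambda_0,s,\sum\delta_{x_\alpha})$. Given $\lambda_0$, the limiting points form a $\mathrm{Sine}_1$ process. In particular they are distinct, locally finite and infinite in number, and $s$ is meromorphic with these poles. By Theorem \ref{thm_HHW}(3), \eqref{eqn_MN} and the claim, $M_N$ converges in law, locally uniformly in the upper half-plane, to
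\[
M(z)=s(z)\,\Sigma(\lambda_0)+\frac P{q+1}+\sum_\alpha\frac{g_\alpha g_\alpha^T-\Sigma(\lambda_0)}{x_\alpha-z}.
\]
Here, given $\lambda_0$, $s$ and the points, the \textit{marks} $g_\alpha$ are independent centered Gaussian vectors with the nondegenerate covariance $\Sigma(\lambda_0)$. The function $M$ is a real symmetric meromorphic Herglotz function with principal parts $g_\alpha g_\alpha^T/(x_\alpha-z)$.

\smallskip\noindent\textit{Step 2: the poles of the limit.}
Put $\ell_1=P\ell$. We claim that almost surely, for every bounded open interval $J$, the function $\ell_1^T(P-M)^{-1}\ell_1$ has at least $\#\{\alpha:x_\alpha\in J\}-2r-3$ poles in $J$.

Condition on $\lambda_0$, $s$ and the points. If finitely many principal parts are subtracted from $M$, the result is independent of the corresponding marks. It is a Herglotz function with positive definite imaginary part, because the remaining marks span $\mathbb R^{2r}$. We subtract $2r$ principal parts and restore them one at a time. Let $M_0$ be the current function and $R_0=(P-M_0)^{-1}$, which is again a meromorphic Herglotz function. Restoring a point $x_0$ with mark $g$ replaces $R_0$ by
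\begin{equation}\label{eqn_rankone}
R_0+\frac{R_0gg^TR_0}\varphi,\qquad\varphi(z)=x_0-z-g^TR_0(z)g .
\end{equation}
Almost surely $g$ is not in the kernel of any residue of $R_0$. Then the rank of each old residue drops by one. The new poles lie at zeros of $\varphi$ and have residues of rank one. Moreover $\varphi$ decreases from $+\infty$ to $-\infty$ between consecutive poles of $R_0$. After $2r-1$ restorations, all residues therefore have rank one. From now on $M_0$ and $R_0$ refer to this stage.

The matrices $M_0-P$ and $R_0$ have only simple poles, with residues of rank one. By the Smith normal form, the order of $\det(M_0-P)$ at a real point is the indicator of a pole of $R_0$ minus the indicator of a pole of $M_0$. In the upper half-plane, $\det(M_0-P)$ has a continuous argument with values in $(0,2r\pi)$. So the sum of its orders over $J$ has modulus at most $2r$. It follows that $R_0$ has at least $\#\{x_\alpha\in J\}-2r-1$ poles in $J$. Between them lie at least $\#\{x_\alpha\in J\}-2r-3$ zeros of $\varphi$ different from $x_0$.

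By \eqref{eqn_rankone}, such a zero $y$ is a pole of $\ell_1^T(P-M)^{-1}\ell_1$ unless $\ell_1^TR_0(y)g=0$. Write $g=t\omega$ with $t>0$ and $|\omega|=1$. Since $R_0(i)$ is invertible, for almost every $\omega$ the function $\ell_1^TR_0\omega$ is not identically zero, so it has countably many zeros. If $y\ne x_0$ is one of them and not a pole of $R_0$, then
\[
\varphi(y)=x_0-y-t^2\omega^TR_0(y)\omega
\]
vanishes for at most one $t>0$. Given $\omega$, the variable $t$ has a density. This proves the claim.

\smallskip\noindent\textit{Step 3: counting.}
Convergence of Herglotz functions implies vague convergence of their representing measures. Hence the number of poles in an open interval is lower semicontinuous. By \eqref{eqn_krein}, Step 2 and Fatou's lemma, the expected number of poles of $h^T(A'-\lambda)^{-1}h$ with $|\lambda-\lambda_0|<R/N$ has lower limit at least $2R|I|^{-1}\int_I\rho-2r-3$. On the other hand, integrating over $\lambda_0$ shows that this expected number is at most $2R\,\E T/(N|I|)$. Thus
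\[
\liminf\frac{\E T}N\ge\int_I\rho-\frac{(2r+3)|I|}{2R}.
\]
Let $R\to\infty$, and then let $I$ exhaust $(-2\sqrt q,2\sqrt q)$.
\end{proof}

\section{Large random graphs and arithmetic lattices}\label{sec_examples}

\subsection{Large random cusped graphs}

\begin{proof}[Proof of Theorem \ref{thm_graphs}]
By Lemmas \ref{lem_embedded} and \ref{lem_count}, it suffices to show that $Z/n\to0$ in probability along any sequence $c=c(n)$. Note that $Z$ is at most the number of vertices with $c_x=0$. We may therefore assume that $2m:=(q+1)n-c\ge\sqrt n$.

Given $(c_x)_x$, the graph has the law of the configuration model conditioned to be simple. The degrees are bounded and their sum tends to infinity, so the probability of being simple is bounded below \cite{Jan}. It follows that, up to bounded factors, the probability of the sequence $(c_x)_x$ is proportional to $\prod_x1/(q+1-c_x)!$. In particular, moving one cusp to another vertex changes this probability by at most a bounded factor.

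Suppose first that $c>n^{1/3}$, and fix $\varepsilon>0$. Call a vertex \textit{empty}, \textit{mixed} or \textit{full} according as $c_x=0$, $0<c_x<q+1$ or $c_x=q+1$. Consider sequences with at least $\varepsilon n$ empty vertices and at most $n^{1/4}$ mixed ones. For large $n$ they have at least $n^{1/3}/(2q+2)$ full vertices. So there are at least $\varepsilon n^{4/3}/(2q+2)$ ways of moving a cusp from a full vertex to an empty one, while each resulting sequence arises in at most $(n^{1/4}+2)^2$ ways. These sequences thus have total probability $o(1)$.

If there are fewer than $\varepsilon n$ empty vertices, then $Z<\varepsilon n$. We are left with sequences having more than $n^{1/4}$ mixed vertices. A uniform perfect matching of $2m$ half-edges is obtained from a uniform splitting into two halves followed by a uniform bijection. We apply Theorem \ref{thm_forest} to the forest of $n$ isolated vertices, for which
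\[
\Phi=\sum_x\frac{c_x(q+1-c_x)}q\ge n^{1/4}.
\]
Every empty vertex lies in $v(\cP)$, so $\E Z=o(n)$ in the configuration model. This survives conditioning on the graph being simple.

Now suppose that $c\le n^{1/3}$. If some $c_x\ge2$, there are at least $n-c$ ways of moving a cusp from $x$ to an empty vertex, and each result arises in at most $c^2$ ways. So with high probability all $c_x\le1$. We may therefore use the following model: choose $c$ of the $(q+1)n$ half-edges uniformly, match the others uniformly, and restrict to the event that the graph is simple.

Match the $c$ chosen half-edges at random until only $c_0\in\{1,2\}$ remain. This does not decrease $Z$, since the old cusp forms vanish at the ends of the new edges.
\begin{itemize}
\item If $c_0=2$, join the last two half-edges. We obtain the regular configuration model on $n$ vertices with one uniformly marked edge $(a,b)$. The cusp forms are spanned by eigenvectors of the graph with this edge deleted which are orthogonal to $\delta_a$.
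\item If $c_0=1$, then $q$ is even. With high probability the vertex carrying the cusp has no loop. Delete it and match the $q$ freed half-edges at random. We obtain the regular configuration model on $n-1$ vertices with $q/2$ uniformly marked edges. An eigenvector vanishing at the deleted vertex restricts to an eigenvector of the graph with the marked edges deleted, and its values at their ends sum to zero.
\end{itemize}
In both cases the probability that one of the added edges is a loop or part of a multiple edge is $O(c/n)$. So, up to an event of probability $o(1)$, the regular graph is simple whenever the original one is. Proposition \ref{prop_few} now gives $Z=o(n)$ in probability. We use it with $r=1$ and $\ell=(1,0)$ in the first case, and with $r=q/2$ and $\ell=(1,\dots,1)$ in the second.
\end{proof}

\subsection{Arithmetic lattices}
Let $\mathcal T$ be the Bruhat--Tits tree, and let $(x_j)_{j\in\mathbb Z}$ be the vertices of its standard apartment. By \cite[Chapter II, Section 1.6]{Ser}, the stabilizer of $x_j$ in $\Gamma_1(t)$ is as follows. For $j\ge0$ it consists of the elements of $U^+$ whose off-diagonal entry has degree at most $j$. For $j<0$ it consists of the elements of $U^-$ whose off-diagonal entry has degree at most $|j|$.

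The $x_j$ are pairwise inequivalent: $|j|$ is an invariant of the $\SL(2,\mathbb F_q[t])$-orbit, and the stabilizers of $x_j$ and $x_{-j}$ have different orders for $j\neq0$. At each $x_j$, the two edges of the apartment have orbits of sizes $1$ and $q$ under the stabilizer. Hence the apartment is a fundamental domain. The edge $\{x_{-1},x_0\}$ has trivial stabilizer, so
\[
\Gamma_1(t)=U^+*U^-.
\]

Let $\Lambda\in\Sub(m,\fn)$ and $\Omega=\Lambda\backslash\Gamma_1(t)$. The groups $U^\pm/(U^\pm\cap\Gamma(\fn))$ act freely on $\Omega$, with orbits of sizes $q^D$ and $q^{D-1}$ respectively. In $\Lambda\backslash\mathcal T$, the edges above $\{x_{-1},x_0\}$ are indexed by $\Omega$, and the vertices above $x_j$ are the orbits of its stabilizer on $\Omega$. If we cut these $m$ edges, each $U^\pm$-orbit gives a finite complete $q$-ary tree with trivial vertex groups. It has $q$ half-edges at each bottom vertex and a cusp at its root. Thus $\Lambda\backslash\mathcal T$ is obtained from a forest, depending only on $m$ and $D$, by joining the $m$ half-edges $\cP_1$ on the positive side to the $m$ half-edges $\cP_2$ on the negative side.

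An unramified cusp form is a function on $\Lambda\backslash\mathcal T$ whose constant term vanishes at every cusp. This agrees with the definition in Section \ref{sec_def}. Indeed, on a root and its cusp the constant term is the function itself, so unramified cusp forms vanish there, and they form a finite-dimensional $A$-invariant space. Conversely, the constant term of an eigenfunction satisfies a second order recurrence. It therefore vanishes identically once it vanishes on the cusp.

\begin{proof}[Proof of Theorem \ref{thm_arith}]
Regard $\cP_1$ and $\cP_2$ as fixed sets with free actions of the two finite groups above. A bijection between them, together with a base point, defines a pointed $\Gamma_1(t)$-set. Every $\Lambda\in\Sub(m,\fn)$ arises as the stabilizer of the base point from the same number of choices, namely the product of the orders of the automorphism groups of the two actions. So a uniform bijection, conditioned on the action being transitive, gives the quotient graph of a uniform $\Lambda$.

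Put $a=q^D\ge4$ and $b=q^{D-1}\ge2$. If the action is not transitive, there is an invariant set whose size $l\le m/2$ is a positive multiple of $a$. Since $\binom{m/a}{l/a}^a\le\binom ml$, and likewise for $b$, this has probability at most
\[
\sum_l\binom{m/a}{l/a}\binom{m/b}{l/b}\binom ml^{-1}
\le\sum_{4\le l\le m/2}\Big(\frac ml\Big)^{-l/4}=o(1).
\]
We may therefore ignore the conditioning.

Each tree of the forest contributes exactly $1$ to \eqref{eqn_coupling}, so $\Phi=(q+1)q^{-D}m\ge(\log m)^7$. Let $Z_l$ be the sum of $z(x)$ over the vertices at height $l$ above the bottom of their tree. Theorem \ref{thm_forest} gives $\E Z_0=o(m)$, uniformly in $\fn$.

It remains to pass to the other heights. The eigenvalue equation at a vertex $x$ expresses the value of an eigenvector at the parent of $x$ in terms of its values at $x$ and at the other $q$ neighbors of $x$. The coefficients are bounded, since the eigenvalues of $A$ have modulus at most $q+1$. Summing over an orthonormal basis of cusp forms consisting of eigenvectors, we get $Z_{l+1}\le C_q(Z_l+Z_{l-1})$, with the convention $Z_{-1}=Z_0$. Also $Z_l$ is at most the number of vertices at height $l$, which is at most $2mq^{-l-1}$. Hence for every fixed $l$,
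\[
\E Z\le O_{q,l}(\E Z_0)+2mq^{-l}=o(m)+2mq^{-l}.
\]
Letting $l\to\infty$ gives $\E Z=o(m)$, and the theorem follows from Markov's inequality.
\end{proof}

\end{document}
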